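\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the restricted isometry property behind\\ fast binary embeddings and quantized compressed sensing}
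\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huynh and Saab derived their guarantees for fast binary embeddings and quantized compressed sensing from one main theorem. It says that a bounded orthogonal or partial circulant matrix with random row signs has the restricted isometry property of order $k$ after its rows are condensed into $p\gtrsim k\log^4 n$ weighted block sums. We give a short, self-contained proof in which the only concentration estimate is Hoeffding's inequality. The idea is to compare the matrix with an independent copy through their sum and difference. This treats both ensembles, in expectation and in probability, with one estimate. It uses no earlier restricted isometry theorem, no bound for chaos processes, and no Talagrand-type inequality. It also removes the dependence on the weights from the probability bound.
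\end{abstract}

\section{Introduction}

A noise-shaping quantizer replaces measurements $\Phi x\in\C^m$ by a vector with entries in a finite alphabet, possibly just $\{\pm1\}$. The error in each entry is large, but the errors nearly cancel in suitable weighted sums of consecutive entries. If $\hV$ is the matrix that forms these sums, the quantized vector therefore determines $\hV\Phi x$ very accurately. To estimate distances or recover sparse signals from it, one needs to know that $\hV\Phi$ nearly preserves the norms of sparse vectors. Huynh and Saab \cite{HS} established this for two families of matrices with fast multiplication. Our purpose is to give a simpler proof of their theorem.

\subsection{A brief introduction to structured random matrices}

Let $T_k$ be the set of $x\in\C^n$ with at most $k$ nonzero entries and $\|x\|_2\le1$. The restricted isometry constant of a matrix $\Psi$ with $n$ columns is
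\[
\delta_k(\Psi):=\sup_{x\in T_k}\big|\|\Psi x\|_2^2-\|x\|_2^2\big|.
\]
One says that $\Psi$ has the restricted isometry property (RIP) when this number is small. We work with the following model from \cite{HS}.

\begin{construction}\label{con}
Draw $A\in\C^{m\times n}$, with rows $a_1,\dots,a_m$, in one of two ways.
\begin{itemize}
\item \emph{Bounded orthogonal ensemble (BOE).} Fix $U\in\C^{n\times n}$ with $U^*U=nI$ and $|U_{ij}|\le1$. The $a_j$ are independent, uniformly chosen rows of $U$.
\item \emph{Partial circulant ensemble (PCE).} Let $R_\Omega$ be the restriction to a fixed set $\Omega$ of $m$ coordinates, and let $\Gamma_zx:=z*x$ denote cyclic convolution. Take $A=R_\Omega\Gamma_\sigma$ with $\sigma$ uniform on $\{\pm1\}^n$.
\end{itemize}
Set $\Phi:=D_\epsilon A$, where $D_\epsilon=\operatorname{diag}(\epsilon)$ and $\epsilon$ is uniform on $\{\pm1\}^m$ and independent of $A$.
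\end{construction}

The RIP for a BOE goes back to Cand\`es and Tao \cite{CT} and to Rudelson and Vershynin \cite{RV}. At fixed distortion, the logarithmic factors were reduced by Haviv and Regev \cite{HR}, among others, and recently by Burstein, Iosevich and Krause \cite{BIK}. For a PCE, Krahmer, Mendelson and Rauhut \cite{KMR} obtained linear dependence on $k$ from a general bound for suprema of chaos processes, whose proof Dirksen \cite{Dirksen} streamlined. These RIP results concern the sampled rows themselves, whereas quantization leads to sums of rows.

\subsection{A brief introduction to condensation}

Let $m=\lambda p$ with $\lambda,p$ positive integers, and let $v\in\R^\lambda$ be a nonzero row vector. The condensation operator and its normalization are
\begin{equation}\label{eq:V}
V:=I_p\otimes v,\qquad \hV:=\frac{V}{\|v\|_2\sqrt p}.
\end{equation}
The rows of $V$ have disjoint supports, so
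\begin{equation}\label{eq:Vnorms}
\|\hV\|_F=1,\qquad \|\hV\|=p^{-1/2}.
\end{equation}
Nelson, Price and Wootters \cite{NPW} introduced the matrix $\hV\Phi$ with $v=(1,\dots,1)$ in order to reduce the number of rows of fast RIP matrices. Huynh and Saab adapted their method to general weights. A related analysis of $\Sigma\Delta$ quantization for circulant matrices is due to Feng, Krahmer and Saab \cite{FKS}. All three works rely on the chaos bound of \cite{KMR}.

\subsection{Notation}

Throughout, $n\ge2$. The letters $c,C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\|Y\|_{L_q}:=(\EE|Y|^q)^{1/q}$. Our random matrices take finitely many values, so all moments below are finite. Theorem numbers in \cite{HS}, and our comments on its proofs, refer to the arXiv version.

\subsection{Roadmap}

Section \ref{sec:contrib} compares our argument with the original one. Sections \ref{sec:tools} and \ref{sec:quant} collect tools, and Section \ref{sec:apps} deduces the embedding and recovery guarantees. The main theorem is proved in Section \ref{sec:rip}, and two short lemmas in Section \ref{sec:tech}. The whole proof of the main theorem consists of Sections \ref{sec:prob}, \ref{sec:rip} and \ref{sec:maurey}.

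\section{Contributions}\label{sec:contrib}

\subsection{Contributions related to the restricted isometry property}

Put $\gamma:=\|v\|_1/\|v\|_2\ge1$. The main theorem of Huynh and Saab \cite[Theorem 7.1]{HS} asserts that, for $\alpha\in(0,1)$ and $\nu>0$,
\begin{align}
p\ge C\,\frac{k\log^4n}{\alpha^2}\quad&\Longrightarrow\quad \EE\,\delta_k(\hV\Phi)\le\alpha,\label{eq:HS1}\\
p\ge C\,\frac{k(\log^4n+\gamma^2\nu)}{\alpha^2}\quad&\Longrightarrow\quad \PP\big(\delta_k(\hV\Phi)\le\alpha\big)\ge1-e^{-\nu}.\label{eq:HS2}
\end{align}
Theorem \ref{thm:main} proves both implications, with $1$ in place of $\gamma^2$. For $\Sigma\Delta$ weights of a fixed order, the factor removed is comparable to $m/p$.

The proof in \cite{HS} splits $\|\hV\Phi x\|_2^2$ into a diagonal and an off-diagonal part. The diagonal part is controlled by the RIP theorems of \cite{RV} and \cite{KMR}. The off-diagonal part is controlled by the chaos bound of \cite{KMR}, Dudley's inequality and the entropy estimates of \cite{RV}. A separate argument then derives \eqref{eq:HS2} from a Talagrand-type inequality \cite[Theorem 8.42]{FR}. We replace all of these by one elementary estimate, Proposition \ref{prop:compare}, which is proved in full.

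The last step in \cite{HS} requires the rows of $\hV\Phi$ to be independent. For a PCE they share the vector $\sigma$ and are in general dependent. Our proof does not use independence of the rows, so it also justifies \eqref{eq:HS2} in that case.

\subsection{Contributions related to embeddings and quantization}

Apart from the RIP, the applications in \cite{HS} need a bound on the condensed quantization error. We obtain it from a polynomial identity (Lemma \ref{lem:quant}), which replaces the repeated summation by parts in \cite[Section 8]{HS}. The guarantees of \cite[Theorems 5.1, 5.2, 6.1 and 6.2]{HS} then follow by the same reductions as in that paper.

\subsection{Technical considerations}

If $\Psi'$ is an independent copy of $\Psi$, then
\begin{equation}\label{eq:polar}
\|\Psi x\|_2^2-\|\Psi'x\|_2^2=\re\inner{(\Psi+\Psi')x,(\Psi-\Psi')x}.
\end{equation}
Suppose that $\Psi$ is a sum of independent matrices $\Psi_i$. Exchanging $\Psi_i$ with its copy leaves the first factor unchanged and flips one sign in the second. The right side is therefore a \emph{linear} function of independent signs, and Hoeffding's inequality applies. No diagonal term is left over.

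The ingredients have a history. Exchanging a variable with its copy is the usual symmetrization device, and two independent samples are also compared in \cite{BIK}. Passing to a sum and a difference is the standard way to decouple Gaussian quadratic forms (cf.\ \cite{AG}). For signs, it amounts to decoupling by a random partition \cite{BT}. Our induction over scales is an elementary chaining argument, modelled on \cite[Lemma 3.2]{KMR}, which is the closest earlier argument. The nets come from Maurey's empirical method \cite{Carl}. Their use for the RIP, and the closing quadratic inequality, follow \cite{RV}. The passage from a net to all sparse vectors is as in \cite{BDDW}. What we add is the observation that \eqref{eq:polar}, used for sums of independent matrices, lets one such argument prove the entire theorem.

\section{Definitions and Tools}\label{sec:tools}

\subsection{Tools for the main theorem}\label{sec:prob}

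We use Hoeffding's inequality in the following form.

\begin{lemma}\label{lem:hoeff}
Suppose that each of $Y_1,\dots,Y_J$ is a sum $Y_j=\sum_iY_{ji}$ of independent, centered, complex random variables. Suppose also that $|Y_{ji}|\le b_{ji}$ for constants with $\sum_ib_{ji}^2\le b^2$. Then, for $q\ge1$,
\[
\Big\|\max_{j\le J}|Y_j|\Big\|_{L_q}\lesssim b\sqrt{q+\log J}.
\]
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite{Hoeffding}, applied to real and imaginary parts, gives $\PP(|Y_j|>t)\le4e^{-t^2/(4b^2)}$. Integrating, $\|Y_j\|_{L_s}\lesssim b\sqrt s$ for $s\ge1$. With $s=q+\log J$, the quantity to be estimated is at most $J^{1/s}\max_j\|Y_j\|_{L_s}$, and $J^{1/s}\le e$.
\end{proof}

\begin{definition}[Flat norm]\label{def:flat}
A norm on $\C^n$ is \emph{flat} if it satisfies $\|x\|_X\ge\|x\|_2$ and has the form $\|x\|_X=\|Mx\|_\infty$, where $M$ has at most $2n$ rows and entries of modulus at most $1$.
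\end{definition}

For example, $\|Ux\|_\infty$ is flat when $U$ is as in Construction \ref{con}, because $\|Ux\|_2=\sqrt n\|x\|_2$. In particular, $\|Fx\|_\infty$ is flat, where $F$ is the unnormalized discrete Fourier matrix.

\begin{lemma}[Maurey's nets]\label{lem:maurey}
Let $\|\cdot\|_X$ be flat. There are finite sets $N_0=\{0\},N_1,N_2,\ldots\subset T_k$ and maps $\pi_\ell:T_k\to N_\ell$ such that
\[
\log|N_\ell|\lesssim4^\ell\log^2n\qquad\text{and}\qquad\|x-\pi_\ell x\|_X\le2^{-\ell}\sqrt k\quad\text{for all }x\in T_k.
\]
\end{lemma}

The proof is in Section \ref{sec:maurey}.

\subsection{Implications of the restricted isometry property}

The next two theorems are used only for the applications in Section \ref{sec:apps}. Write $\sigma_k(x)_1$ for the $\ell_1$ distance from $x$ to the $k$-sparse vectors.

\begin{theorem}[{\cite[Theorem 6.12]{FR}}]\label{thm:l1}
Suppose that $\delta_{2k}(\Psi)\le1/2$ and $\|\Psi x-y\|_2\le t$. Then every minimizer $\hat x$ of $\|z\|_1$ subject to $\|\Psi z-y\|_2\le t$ satisfies $\|\hat x-x\|_2\lesssim t+\sigma_k(x)_1/\sqrt k$.
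\end{theorem}

For a bounded set $K\subset\R^n$ containing a nonzero point, and a standard Gaussian vector $g$, put
\[
\rad(K):=\sup_{x\in K}\|x\|_2,\qquad w(K):=\max\Big\{1,\ \frac{\EE\sup_{x\in K}\inner{g,x}}{\rad(K)}\Big\}.
\]

\begin{theorem}\label{thm:JL}
Fix such a set $K$, a real matrix $\Psi$, $\alpha\in(0,1)$ and $\nu>0$. Let $\xi$ be uniform on $\{\pm1\}^n$. Each conclusion below holds for all $x\in K$ at once, with probability at least $1-e^{-\nu}$.
\begin{itemize}
\item[(a)] \textup{\cite[Theorem 3.1]{KW}} If $K$ is finite, $k\ge40(\log(4|K|)+\nu)$ and $\delta_k(\Psi)\le\alpha/4$, then $\big|\|\Psi D_\xi x\|_2^2-\|x\|_2^2\big|\le\alpha\|x\|_2^2$.
\item[(b)] \textup{\cite[Theorem 3.1]{ORS}} Let $k_\ell=\lceil150(1+\nu)2^\ell\rceil$ and $\alpha_\ell=c\,2^{\ell/2}\alpha/w(K)$. If $\delta_{k_\ell}(\Psi)\le\max\{\alpha_\ell,\alpha_\ell^2\}$ for $0\le\ell\le\lceil\log_2n\rceil$, then $\big|\|\Psi D_\xi x\|_2^2-\|x\|_2^2\big|\le\alpha\rad(K)^2$.
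\end{itemize}
\end{theorem}

\section{Quantization: Background}\label{sec:quant}

Call a quantizer $\Q$ \emph{$(\mu,\kappa)$-stable} for an $m\times m$ matrix $H$ if every input $y$ with $\|y\|_\infty\le\mu$ satisfies $y-\Q(y)=Hu$ for some $u$ with $\|u\|_\infty\le\kappa$. Two choices of $H$ and $v$ are considered in \cite{HS}. We attach an error level $\eta$ to each.
\begin{itemize}
\item \emph{$\Sigma\Delta$ quantization of order $r$.} Here $H=D^r$, where $D$ is bidiagonal with $1$ on the diagonal and $-1$ below it. For an integer $b\ge1$, the vector $v$ lists the $\lambda=r(b-1)+1$ coefficients of $(1+z+\dots+z^{b-1})^r$. Put $\eta:=(2r)^r\lambda^{-r+1/2}$.
\item \emph{Distributed noise shaping with $\beta>1$.} Here $H=I_p\otimes H_\beta$, where $H_\beta$ is bidiagonal with $1$ on the diagonal and $-\beta$ below it, and $v=(\beta^{-1},\dots,\beta^{-\lambda})$. Put $\eta:=\beta^{-\lambda+1}$.
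\end{itemize}
For real inputs, stable quantizers with alphabet $\{\pm1\}$ and $\mu=8/9$ exist in both cases. In the first, $\kappa$ depends only on $r$ \cite{DD,DGK}. In the second, greedy rounding gives $\kappa=1$ when $\beta\le10/9$ \cite{CG}.

\begin{lemma}\label{lem:quant}
In either case, if $\Q$ is $(\mu,\kappa)$-stable and $\|y\|_\infty\le\mu$, then $\|\hV(y-\Q(y))\|_2\le\kappa\eta$.
\end{lemma}

The proof is in Section \ref{sec:quantproof}.

\section{Results on binary embeddings and compressed sensing}\label{sec:apps}

In this section $\Phi$ is as in Construction \ref{con}, and $\Q$ is a $(\mu,\kappa)$-stable quantizer of either kind above, with the corresponding $\hV$ and $\eta$.

\begin{corollary}[Binary embeddings]\label{cor:embed}
Let $\Phi$ be real, let $\Q$ take values in $\{\pm1\}^m$, and let $\xi$ be uniform on $\{\pm1\}^n$ and independent of $\Phi$. Let $\T$ be a subset of the unit $\ell_1$ ball of $\R^n$ with at least two points, and put $K=\T-\T$. Define
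\[
f(x):=\Q(\mu\Phi D_\xi x),\qquad \mathcal E(x,y):=\Big|\mu^{-1}\|\hV(f(x)-f(y))\|_2-\|x-y\|_2\Big|.
\]
Fix $\alpha,\rho\in(0,1)$ and $\nu>0$.
\begin{itemize}
\item[(a)] If $\T$ is finite and $p\ge C\alpha^{-2}(\log|\T|+\nu)(\log^4n+\log(1/\rho))$, then with probability at least $1-\rho-e^{-\nu}$,
\[
\mathcal E(x,y)\le\alpha\|x-y\|_2+2\kappa\eta/\mu\qquad\text{for all }x,y\in\T.
\]
\item[(b)] If $p\ge C\alpha^{-2}w(K)^2(1+\nu)(\log^4n+\nu)$, then with probability at least $1-e^{-\nu}$,
\[
\mathcal E(x,y)\le\sqrt\alpha\,\rad(K)+2\kappa\eta/\mu\qquad\text{for all }x,y\in\T.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $x\in\T$ we have $\|\Phi D_\xi x\|_\infty\le\|x\|_1\le1$. Lemma \ref{lem:quant} therefore gives
\[
\mathcal E(x,y)\le\big|\|\hV\Phi D_\xi(x-y)\|_2-\|x-y\|_2\big|+2\kappa\eta/\mu.
\]
For (a), take $k=\lceil40(\log(4|K|)+\nu)\rceil$. By Theorem \ref{thm:main}, $\delta_k(\hV\Phi)\le\alpha/4$ with probability at least $1-\rho$. Now apply Theorem \ref{thm:JL}(a), noting that $|s^2-t^2|\le\alpha t^2$ implies $|s-t|\le\alpha t$ for $s,t\ge0$.

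For (b), use Theorem \ref{thm:JL}(b) with $\nu+1$ in place of $\nu$. It has $L=\lceil\log_2n\rceil+1$ hypotheses, and $k_\ell/\alpha_\ell^2\lesssim(1+\nu)w(K)^2/\alpha^2$ for each of them. By Theorem \ref{thm:main}, each fails with probability at most $e^{-\nu-1}/L$. The total failure probability is at most $2e^{-\nu-1}\le e^{-\nu}$. Conclude with $|s-t|^2\le|s^2-t^2|$.
\end{proof}

\begin{corollary}[Recovery from quantized measurements]\label{cor:cs}
If $p\ge Ck(\log^4n+\nu)$, then the following holds with probability at least $1-e^{-\nu}$. For every $x$ with $\|\Phi x\|_\infty\le\mu$, every minimizer $\hat x$ of $\|z\|_1$ subject to $\|\hV\Phi z-\hV\Q(\Phi x)\|_2\le\kappa\eta$ satisfies
\[
\|\hat x-x\|_2\lesssim\kappa\eta+\frac{\sigma_k(x)_1}{\sqrt k}.
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $\delta_{2k}(\hV\Phi)\le1/2$ with the stated probability, and $x$ is feasible by Lemma \ref{lem:quant}. Apply Theorem \ref{thm:l1}.
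\end{proof}

\section{The Restricted Isometry Property of the Condensed Matrix}\label{sec:rip}

For $\alpha<1$, the following theorem contains \eqref{eq:HS1} and \eqref{eq:HS2}, since $\gamma\ge1$.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Phi$ be as in Construction \ref{con}, and let $\hV$ be as in \eqref{eq:V} for any nonzero $v$. Then, for all integers $k\ge1$ and all $\alpha,\nu>0$,
\begin{align*}
p\ge C\,\frac{k\log^4n}{\alpha^2}\quad&\Longrightarrow\quad\EE\,\delta_k(\hV\Phi)\le\max\{\alpha,\alpha^2\},\\
p\ge C\,\frac{k(\log^4n+\nu)}{\alpha^2}\quad&\Longrightarrow\quad\PP\big(\delta_k(\hV\Phi)\le\max\{\alpha,\alpha^2\}\big)\ge1-e^{-\nu}.
\end{align*}
\end{theorem}

We first compare a sum of independent matrices with an independent copy, and then check that $\hV\Phi$ is covered by this comparison. For matrices $\Psi,\Psi'$ with $n$ columns and for $q\ge1$, write
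\[
d(\Psi,\Psi'):=\sup_{x\in T_k}\big|\|\Psi x\|_2^2-\|\Psi'x\|_2^2\big|,\qquad S(\Psi):=\sup_{x\in T_k}\|\Psi x\|_2,
\]
\[
\theta_q:=\sqrt{\frac kp}\,\big(\log(2k)\log n+\sqrt q\big).
\]

\begin{proposition}\label{prop:compare}
Let $\Psi=\sum_i\Psi_i$ be a finite sum of independent random matrices, each distributed like its negative. Suppose that, for a fixed flat norm and for every outcome,
\begin{equation}\label{eq:cond}
\sum_i|\inner{\Psi_ix,z}|^2\le\frac1p\,\|x\|_X^2\|z\|_2^2\qquad\text{for all }x,z.
\end{equation}
If $\Psi'$ is an independent copy of $\Psi$, then for all $q\ge1$,
\begin{equation}\label{eq:compare}
\|d(\Psi,\Psi')\|_{L_q}\lesssim\theta_q\,\|S(\Psi)\|_{L_q}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Psi'=\sum_i\Psi_i'$ with independent copies $\Psi_i'$. With the nets of Lemma \ref{lem:maurey}, set
\[
B(x,y):=\re\inner{(\Psi+\Psi')x,(\Psi-\Psi')y},
\]
\[
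\Delta:=\sup_{x,y\in T_k}|B(x,y)|,\qquad\Delta_\ell:=\max_{x,y\in N_\ell}|B(x,y)|.
\]
By \eqref{eq:polar}, $d(\Psi,\Psi')\le\Delta$.

\medskip
\noindent\textbf{Step (I): Finitely many pairs.}
Let $\mathcal P$ be a fixed finite set of pairs $(x,h)$ with $x\in T_k$ and $\|h\|_X\le\rho$. Draw new independent signs $\tau_i$, and exchange $\Psi_i$ with $\Psi_i'$ whenever $\tau_i=-1$. This preserves the joint law of the summands, leaves $\Psi+\Psi'$ unchanged, and turns $B(x,h)$ into
\[
\sum_i\tau_i\,\re\inner{(\Psi+\Psi')x,(\Psi_i-\Psi_i')h}.
\]
By \eqref{eq:cond} with $z=(\Psi+\Psi')x$, the vector of coefficients has Euclidean norm at most $2\rho\,p^{-1/2}(S(\Psi)+S(\Psi'))$. Apply Lemma \ref{lem:hoeff} to the signs, with the matrices held fixed, and then take the $L_q$ norm over the matrices. This gives
\begin{equation}\label{eq:finite}
\Big\|\max_{(x,h)\in\mathcal P}|B(x,h)|\Big\|_{L_q}\lesssim\rho\,\sqrt{\frac{q+\log|\mathcal P|}{p}}\;\|S(\Psi)\|_{L_q}.
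\end{equation}
Replacing $\Psi'$ by $-\Psi'$ preserves the law of $(\Psi,\Psi')$ and turns $B(x,h)$ into $B(h,x)$. So \eqref{eq:finite} holds for $B(h,x)$ too.

\medskip
\noindent\textbf{Step (II): From one net to the next.}
For $x,y\in T_k$,
\begin{equation}\label{eq:split}
B(x,y)=B(\pi_\ell x,\pi_\ell y)+B(x,\,y-\pi_\ell y)+B(x-\pi_\ell x,\,\pi_\ell y).
\end{equation}
Maximize over $x,y\in N_{\ell+1}$. The first term has modulus at most $\Delta_\ell$. Step (I) applies to each of the other two, with $\rho=2^{-\ell}\sqrt k$ and $\log|\mathcal P|\le2\log|N_{\ell+1}|\lesssim4^\ell\log^2n$. Hence
\[
\|\Delta_{\ell+1}\|_{L_q}\le\|\Delta_\ell\|_{L_q}+C\sqrt{\frac kp}\,\big(\log n+2^{-\ell}\sqrt q\big)\|S(\Psi)\|_{L_q}.
\]
Let $L:=\lceil\log_2(8\sqrt k)\rceil\lesssim\log(2k)$. Since $\Delta_0=0$, summing over $\ell<L$ gives $\|\Delta_L\|_{L_q}\lesssim\theta_q\|S(\Psi)\|_{L_q}$.

\medskip
\noindent\textbf{Step (III): From the last net to $T_k$.}
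For $x\in T_k$, the vector $x-\pi_Lx$ has at most $2k$ nonzero entries, and $\|x-\pi_Lx\|_2\le\|x-\pi_Lx\|_X\le1/8$. Splitting its support in two writes it as a sum of two elements of $\frac18T_k$. Thus, for $\ell=L$, each of the last two terms of \eqref{eq:split} has modulus at most $\Delta/4$. It follows that $\Delta\le\Delta_L+\Delta/2$, that is, $\Delta\le2\Delta_L$. This proves \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $k\le n$, since $T_k=T_n$ otherwise. Let $w_1,\dots,w_m$ be the columns of $\hV$, so that
\[
\Psi:=\hV\Phi=\sum_{j=1}^m\epsilon_jw_ja_j.
\]
Let $\Psi'$ be an independent copy of $\Psi$. We begin by proving \eqref{eq:compare} for each ensemble.

\medskip
\noindent\textbf{Step (I): The BOE.}
For any $A$, \eqref{eq:Vnorms} gives
\begin{equation}\label{eq:rows}
\sum_j|\inner{\epsilon_jw_ja_jx,z}|^2\le\|Ax\|_\infty^2\|\hV^*z\|_2^2\le\frac1p\|Ax\|_\infty^2\|z\|_2^2.
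\end{equation}
For a BOE the summands $\epsilon_jw_ja_j$ are independent and symmetrically distributed, and $\|Ax\|_\infty\le\|Ux\|_\infty$. So Proposition \ref{prop:compare} applies with the flat norm $\|Ux\|_\infty$.

\medskip
\noindent\textbf{Step (II): The PCE.}
Here $\Psi=\Psi_{\epsilon,\sigma}$ depends on two sign vectors, which we resample one at a time:
\[
d(\Psi_{\epsilon,\sigma},\Psi_{\epsilon',\sigma'})\le d(\Psi_{\epsilon,\sigma},\Psi_{\epsilon',\sigma})+d(\Psi_{\epsilon',\sigma},\Psi_{\epsilon',\sigma'}).
\]
For the first term, condition on $\sigma$. By \eqref{eq:rows}, the proposition applies with the norm $\max\{\|Ax\|_\infty,\|Fx\|_\infty\}$, which is flat because $m\le n$.

For the second term, condition on $\epsilon'$ and put $G:=\hV D_{\epsilon'}R_\Omega$. Then $\|G\|\le p^{-1/2}$ and $\Psi_{\epsilon',\sigma}=\sum_{i=1}^n\sigma_iG\Gamma_{e_i}$. Convolution is commutative, so $\Gamma_{e_i}x=\Gamma_xe_i$. It is diagonalized by the Fourier transform, so $\|\Gamma_x\|=\|Fx\|_\infty$. Therefore
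\[
\sum_i|\inner{\sigma_iG\Gamma_{e_i}x,z}|^2=\|\Gamma_x^*G^*z\|_2^2\le\frac1p\|Fx\|_\infty^2\|z\|_2^2,
\]
and the proposition applies with the flat norm $\|Fx\|_\infty$.

Raise each conditional bound to the power $q$ and average over the conditioned vector. Since $\Psi_{\epsilon',\sigma}$ has the law of $\Psi$, we obtain \eqref{eq:compare} for the PCE.

\medskip
\noindent\textbf{Step (III): The expectation and the probability estimate.}
In both ensembles $\EE|a_jx|^2=\|x\|_2^2$. Averaging first over $\epsilon$ and using $\|\hV\|_F=1$, we get
\[
\EE\|\Psi x\|_2^2=\sum_j\|w_j\|_2^2\,\EE|a_jx|^2=\|x\|_2^2.
\]
Hence $\delta:=\delta_k(\Psi)\le\EE[d(\Psi,\Psi')\mid\Psi]$. Also $S(\Psi)^2\le1+\delta$. By Jensen's inequality and \eqref{eq:compare},
\[
\|\delta\|_{L_q}\le\|d(\Psi,\Psi')\|_{L_q}\lesssim\theta_q\|S(\Psi)\|_{L_q}\le\theta_q\sqrt{1+\|\delta\|_{L_q}}.
\]
For $a,t\ge0$, the inequality $t\le a\sqrt{1+t}$ implies $t\le a+a^2$. Thus
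\begin{equation}\label{eq:moments}
\|\delta_k(\hV\Phi)\|_{L_q}\lesssim\theta_q+\theta_q^2\qquad\text{for all }q\ge1.
\end{equation}
Since $k\le n$, we have $\theta_q^2\lesssim k(\log^4n+q)/p$. The choice $q=1$ proves the first assertion. For the second, take $q=1+\nu$. If $C$ is large enough, \eqref{eq:moments} gives $\|\delta\|_{L_q}\le e^{-1}\max\{\alpha,\alpha^2\}$. Markov's inequality then yields $\PP(\delta>\max\{\alpha,\alpha^2\})\le e^{-q}\le e^{-\nu}$.
\end{proof}

\begin{remark}[Logarithmic factors]
By \eqref{eq:moments}, one may replace $\log^4n$ in Theorem \ref{thm:main} by $\log^2(2k)\log^2n$. When $\lambda=1$ we have $\|\hV\Phi x\|_2=\|Ax\|_2/\sqrt m$. So RIP bounds of the kind imported in \cite{HS} from \cite{RV,KMR} come out as a special case.
\end{remark}

\begin{remark}[Other condensation operators]
The proof uses nothing about $\hV$ beyond \eqref{eq:Vnorms}. It therefore applies to $W\Phi$ for any fixed matrix $W$ with $m$ columns and $\|W\|_F=1$, with $p$ replaced by the stable rank $\|W\|^{-2}$. Kasiviswanathan and Rudelson \cite{KR} proved stable rank results of this type when the random factor is subgaussian.
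\end{remark}

\section{Proofs of the Technical Lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:maurey}}\label{sec:maurey}

For $x\in T_k$ we have $\|x\|_X\le\|x\|_1\le\sqrt k$, which settles $\ell=0$. Let $\ell\ge1$. The real and imaginary parts of the entries of $x$ have absolute values summing to at most $\sqrt{2k}$. So $x$ lies in the convex hull of the $4n$ points $\pm\sqrt{2k}\,e_j$, $\pm\mathrm i\sqrt{2k}\,e_j$. Choose independent random points $Z_1,\dots,Z_s$ from this set, each with mean $x$, and let $\bar Z$ be their average.

With $M$ as in Definition \ref{def:flat}, each entry of $M(\bar Z-x)$ is a sum of $s$ independent centered terms of modulus at most $2\sqrt{2k}/s$. Lemma \ref{lem:hoeff} gives
\[
\EE\|\bar Z-x\|_X\lesssim\sqrt{\frac{k\log n}{s}}.
\]
For $s=\lceil C4^\ell\log n\rceil$, some value of $\bar Z$ is therefore within $2^{-\ell-1}\sqrt k$ of $x$. There are at most $(4n)^s$ averages of $s$ of the $4n$ points, so that many balls of this radius cover $T_k$. Form $N_\ell$ by choosing one point of $T_k$ from each ball that meets $T_k$. Let $\pi_\ell x$ be the point chosen from a ball containing $x$. Then $\|x-\pi_\ell x\|_X\le2^{-\ell}\sqrt k$ and $\log|N_\ell|\le s\log(4n)\lesssim4^\ell\log^2n$. \qed

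\subsection{Proof of Lemma \ref{lem:quant}}\label{sec:quantproof}

Since $\|\hV Hu\|_2\le\|VHu\|_\infty/\|v\|_2$, it suffices to show that every row of $VH$ has $\ell_1$ norm at most $\eta\|v\|_2$. For distributed noise shaping this follows from $vH_\beta=(0,\dots,0,\beta^{-\lambda})$ and $\|v\|_2\ge\beta^{-1}$.

For $\Sigma\Delta$ quantization, identify a row vector $(c_1,\dots,c_m)$ with $\sum_jc_jz^j$. Right multiplication by $D^r$ multiplies this polynomial by $(1-z^{-1})^r$ and discards the nonpositive powers of $z$. A row of $V$ has the form $z^t(1+z+\dots+z^{b-1})^r$. The corresponding row of $VD^r$ is thus a truncation of $z^{t-r}(z^b-1)^r$, and its $\ell_1$ norm is at most $2^r$. Finally, $b\ge\lambda/r$ gives
\[
\|v\|_2\ge\frac{\|v\|_1}{\sqrt\lambda}=\frac{b^r}{\sqrt\lambda}\ge r^{-r}\lambda^{r-1/2},
\]
so $2^r\le\eta\|v\|_2$. \qed

\end{document}
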